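\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Can two links be related by infinitely many bands?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit infinitely many inequivalent band surgeries on the stevedore knot, all of which yield the same link. It follows that infinitely many tangles can share both a numerator and a denominator, and that infinitely many strongly invertible knots in a lens space can share a surgery.
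\end{abstract}

\maketitle

\section{Introduction}

When two links differ by a local move, one would like to know in how many ways the move can be made. Coward and Lackenby ask whether the number is finite for crossing changes that unknot a given knot \cite{CL}. For band surgery there is a series of uniqueness and classification theorems. These cover the bands from the unknot to the unlink \cite{Scharlemann}, to itself \cite{BS}, and to the $(2,2k)$-torus links \cite{HS}, as well as certain bands between fibered links \cite{BIRS}. They suggest a general question: Are any two links related by only finitely many bands? We show that they need not be.

\begin{theorem}\label{thm:main}
There is a two-component link $L$ such that infinitely many pairwise inequivalent band surgeries on the stevedore knot $6_1$ yield $L$.
\end{theorem}

Two bands count as equivalent if any homeomorphism of $S^3$ preserving the knot carries one to the other. So the theorem is not explained by symmetry, unlike the infinite families obtained by twisting a single band along an essential torus.

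A band may be traded for the tangle that lies outside it, or for a knot in the two-fold branched cover. Since different bands could have homeomorphic exteriors, the following consequence takes a further argument.

\begin{corollary}\label{cor:tangles}
There are infinitely many two-string tangles, no two of them homeomorphic, with numerator $6_1$ and denominator $L$. In particular, the lens space $L(9,2)$ contains infinitely many strongly invertible knots, no two with equivariantly homeomorphic exteriors, on which an integral surgery yields the same manifold.
\end{corollary}

Thus a system of two tangle equations $N(T)=K$ and $D(T)=L$, of the kind used by Ernst and Sumners to model DNA recombination \cite{ES}, can have infinitely many solutions up to homeomorphism, even when $K$ is a two-bridge knot.

The bands of Theorem \ref{thm:main} come from a single band by twisting in opposite directions about two curves. These curves cobound one annulus in the complement of the knot, and another annulus in the complement of the link. The twisting therefore changes neither the knot nor the link (see Lemma \ref{lem:same}). It does change the band, as we detect by measuring its core in the hyperbolic metric on the knot complement.

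The use of two annuli with a common boundary is due to Osoinach \cite{Osoinach}, who found infinitely many knots in $S^3$ with the same $0$-surgery. It was developed further by Teragaito \cite{Teragaito} and by Abe, Jong, Luecke and Osoinach \cite{AJLO}. These constructions do not supply a strong inversion, and indeed most of Teragaito's knots have no symmetry. Corollary \ref{cor:tangles} is an equivariant counterpart to their results, and to our knowledge the first. Opposite twists on two pairs of strands also occur in the families of Kanenobu \cite{Kanenobu} and Watson \cite{Watson}, where they preserve the Jones polynomial and Khovanov homology.

A positive answer to our question would have implied, by induction on the determinant, Greene's conjecture that only finitely many quasi-alternating links have a given determinant \cite{Greene}. Theorem \ref{thm:main} shows that such an argument must use more about the links involved. We do not settle that conjecture, nor the finiteness question for crossing changes or for bands that yield the unknot.

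\section{Bands and annuli}

A {\em band} on a knot $K\subset S^3$ is an embedded rectangle $b=I\times I$ with $b\cap K=\partial I\times I$. Its {\em core} is the arc $I\times\{\frac12\}$, and {\em band surgery} replaces $\partial I\times I$ by $I\times\partial I$. Bands $b$ and $b'$ are {\em equivalent} if the triples $(S^3,K,b)$ and $(S^3,K,b')$ are homeomorphic.

Let $A=S^1\times[0,1]$ be a properly embedded annulus in an oriented $3$-manifold $X$, with a thin product neighborhood $A\times[0,1]$. The {\em twist along $A$} is the homeomorphism of $X$ given by $(\theta,t,s)\mapsto(\theta+2\pi s,t,s)$ on this neighborhood and by the identity elsewhere. On $\partial X$ it restricts to Dehn twists about the two curves of $\partial A$, and these have opposite handedness with respect to the boundary orientation.

\begin{definition}\label{def:threading}
A threading of $K$ consists of a $2$-sphere $S$ transverse to $K$, bounding balls $B_+$ and $B_-$, together with disjoint disks $D_0,D_1,D_2\subset S$ with boundaries $c_0,c_1,c_2$, such that
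\begin{itemize}
\item $K\cap S$ lies in the interior of $D_0\cup D_1\cup D_2$, and $K\cap D_0$ consists of two points;
\item there are properly embedded annuli $A_\pm\subset B_\pm\sm K$ with $\partial A_+=c_0\cup c_1$ and $\partial A_-=c_0\cup c_2$.
\end{itemize}
\end{definition}

Given a threading, consider the annulus $E=S\sm\Int(D_1\cup D_2)$ and the pair of pants $P=E\sm\Int D_0$. Choose an embedded arc $\alpha\subset\Int E$ that joins the two points of $K\cap D_0$ and meets $P$ in a single arc $\eta$ separating $c_1$ from $c_2$. Orient $S$, let $\tau_i$ be the right-handed Dehn twist about $c_i$, and set
\[\alpha_n=\tau_0^n(\alpha).\]
Now thicken $S$, writing $S^3=B_-\cup(S\times[0,1])\cup B_+$, so that $B_+$ meets the product along $S\times\{1\}$ and $K$ is vertical in the product. Then
\[b_n=\alpha_n\times[\tfrac13,\tfrac23]\]
is a band on $K$ with core $\alpha_n$. Let $L_n$ be the result of surgery along it.

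\begin{lemma}\label{lem:same}
The links $L_n$ are all isotopic.
\end{lemma}

\begin{proof}
Surgery along $b_0$ removes both points of $K\cap(E\times\{\frac12\})$. Hence
\[A'=\big(c_1\times[\tfrac12,1]\big)\cup\big(E\times\{\tfrac12\}\big)\cup\big(c_2\times[0,\tfrac12]\big)\]
is a properly embedded annulus in $S\times[0,1]$ that misses $L_0$. The two boundary components of $S\times[0,1]$ are oppositely oriented copies of $S$. So the twist along $A'$, or its inverse, is a homeomorphism $F$ of $S\times[0,1]$ that restricts to $\tau_1$ on $S\times\{1\}$ and to $\tau_2$ on $S\times\{0\}$. It fixes every point of $L_0$ in the product.

It follows that $(\tau_0^n\times\mathrm{id})\circ F^{-n}$ carries the part of $L_0$ in the product to the corresponding part of $L_n$. This map restricts to $(\tau_0\tau_1^{-1})^n$ on $\partial B_+$ and to $(\tau_0\tau_2^{-1})^n$ on $\partial B_-$. It extends over $B_\pm$ by powers of the twists along $A_\pm$, and these fix $K\cap B_\pm$ pointwise. We obtain an orientation-preserving homeomorphism of $S^3$ taking $L_0$ to $L_n$.
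\end{proof}

\section{The proof of Theorem \ref{thm:main}}

To tell the bands apart, suppose that $K$ is hyperbolic. Write $S^3\sm K=\bH^3/G$, where $G$ is the knot group, and fix an embedded horospherical cusp neighborhood. Its preimage in $\bH^3$ is a family of disjoint horoballs. If $\gamma$ is an arc that meets $K$ exactly in its endpoints, then the two ends of a lift of $\Int\gamma$ lie in horoballs $H$ and $H'$. Let $d(\gamma)\ge0$ be the distance between $H$ and $H'$.

This number depends only on the proper homotopy class of $\Int\gamma$. By Mostow--Prasad rigidity \cite{Prasad}, every homeomorphism of $S^3\sm K$ is properly homotopic to an isometry, and an isometry preserves the cusp neighborhood. Therefore $d$ takes the same value on the cores of equivalent bands.

\begin{proposition}\label{prp:distinct}
Suppose that a hyperbolic knot has a threading for which $c_0$ represents a loxodromic element of $G$. Then $d(\alpha_n)\to\infty$ as $n\to\infty$.
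\end{proposition}

\begin{proof}
Base $G$ at the initial point of $\eta$. Let $\kappa_1$ and $\kappa_2$ be the two paths in $c_0$ from there to the terminal point of $\eta$. We label them so that the loops
\[u=\kappa_1\eta^{-1},\qquad v=\eta\kappa_2^{-1}\]
are freely homotopic in $P$ to $c_1$ and $c_2$ respectively, ignoring orientations. Then $g=uv$ is the loop $c_0$. The loop that follows $\eta$, goes around $c_0$ and returns along $\eta$ is $h=vu=u^{-1}gu$. The annuli $A_\pm$ show that each of $u$ and $v$ is conjugate in $G$ to $g$ or to $g^{-1}$.

We claim that the loxodromic elements $g$ and $h$ have no common fixed point at infinity. If they had one, then by discreteness they would have the same axis, and $u$ would preserve it. As $G$ is discrete and torsion-free, the stabilizer of this axis is an infinite cyclic group of loxodromic elements. It contains $g$, $u$ and $v=u^{-1}g$, all of which have the same translation length. So $u,v\in\{g,g^{-1}\}$ and $uv\in\{g^2,1,g^{-2}\}$. This contradicts $uv=g$, and proves the claim.

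Lift $\alpha$ so that the lift $\tilde\eta$ of $\eta$ starts at the base point of $\bH^3$, and let $H$ and $H'$ be the horoballs at its ends. Up to homotopy, $\alpha_n$ is obtained from $\alpha$ by inserting $n$ turns around $c_0$ at each end of $\eta$. The lift of this path through $\tilde\eta$ thus runs from $g^{\pm n}H$ to $h^{\pm n}H'$, with signs that do not depend on $n$. The centers of $H$ and $H'$ are parabolic fixed points, so no loxodromic element of $G$ fixes them. In the closed ball model, then, $g^{\pm n}H$ shrinks to a fixed point of $g$, and $h^{\pm n}H'$ shrinks to a fixed point of $h$. These points are distinct, so the distance between the horoballs tends to infinity.
\end{proof}

\begin{remark}
The annuli $A_+\cup A_-$ and $E$ both join $c_1$ to $c_2$, but they match the orientations of these curves in opposite ways. Together they form an immersed Klein bottle with double curve $c_0$.
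\end{remark}

It remains to find a threading of the stevedore knot to which the proposition applies. We use a model of the knot as a symmetric union of trefoils, in the sense of Kinoshita and Terasaka \cite{KT}, and verify directly that it has the right knot type.

In $\bR^3\cup\{\infty\}$, let $S$ be the plane $x_3=0$ together with $\infty$, and let $B_+$ be the upper half-space. Take $D_1$, $D_0$ and $D_2$ to be the unit disks in $S$ centered at $(-4,0)$, $(0,0)$ and $(4,0)$. Let $p_i$ and $q_i$ be the points obtained from the center of $D_i$ by adding $(0,-\frac12)$ and $(0,\frac12)$ respectively.

Rotate $D_0$ through $B_+$ about the line $x_1=-2$ of $S$ until it reaches $D_1$. This sweeps out a solid tube $N_+$, containing two arcs swept out by $p_0$ and $q_0$. Insert one half twist in this pair of arcs, near the top of the tube; its sign is chosen below. In the same way, rotate $D_0$ through $B_-$ about the line $x_1=2$ until it reaches $D_2$. This gives a tube $N_-$ containing two arcs, which we leave untwisted. Next take the polygonal arc in $S$ with successive vertices
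\[p_2,\quad(4,-\tfrac32),\quad(-\tfrac32,-\tfrac32),\quad(-\tfrac32,\tfrac32),\quad(4,\tfrac32),\quad q_2,\]
and push its interior slightly into $B_+$. The resulting arc $e_+$ hooks once around $N_+$. Let $e_-$ be its image under the half turn about the $x_2$-axis, an arc from $p_1$ to $q_1$ that hooks around $N_-$. These six arcs form a knot $K$. The lateral boundaries $A_\pm$ of $N_\pm$ show that we have a threading of $K$.

Base the knot group $G$ far out on the negative $x_2$-axis, and view the knot from there. Let $x$ and $y$ be the meridians of $e_+$ and $e_-$ about their front segments, where $x_2=-\frac32$. Let $a$ and $a'$ be standard generators of $\pi_1(D_0\sm K)$ about $p_0$ and $q_0$, joined to the base point along the $x_2$-axis, so that $aa'$ represents $c_0$. The group $\pi_1(B_+\sm K)$ is generated by $x$, $a$ and $a'$. It surjects onto $G$, because $K\cap B_-$ is a trivial tangle.

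The strand that descends from $p_0$ passes behind $e_-$, runs through $N_-$, and becomes the front segment of $e_+$. The two strands that rise from $D_0$ pass behind $e_+$ and are exchanged by the half twist. The one from $q_0$ then becomes the front segment of $e_-$. A half twist replaces the front meridian $a$ by $a'$ or by $aa'a^{-1}$, according to its sign, and we choose the sign that gives $a'$. Thus there are $\delta,\varepsilon\in\{\pm1\}$ with
\begin{equation}\label{eq:relations}
x^{\pm1}=y^{\varepsilon}a\,y^{-\varepsilon},\qquad y^{\pm1}=x^{\delta}a'x^{-\delta}.
\end{equation}
Hence the two meridians $x$ and $y$ generate $G$. By a theorem of Boileau and Zimmermann \cite{BZ}, a knot whose group is generated by two meridians has bridge number at most two.

The knot $K$ is also ribbon. It is a band sum of two parallel circles around $D_0$, one just above $S$ and one just below, along a band that runs through $N_-\cup N_+$. Starting from the upper circle, this band pierces the lower spanning disk and then the upper one. With the meridians coherently oriented, the exterior of the ribbon disk therefore has group
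\[\langle x,y\mid y=wxw^{-1}\rangle,\qquad w=x^{\pm1}y^{\pm1}.\]
Its Alexander polynomial is $f(t)=(1-t)\frac{\partial w}{\partial y}-1$, and $f(-1)=-3$ for every choice of signs. Since $\Delta_K(t)\doteq f(t)f(t^{-1})$ \cite{FM}, the determinant of $K$ is $9$. Up to mirror image, the two-bridge knots of determinant $9$ are the $(2,9)$-torus knot and $6_1$, and the former is not slice. Reflecting the whole construction if necessary, we have $K=6_1$. In particular, $K$ is hyperbolic.

Finally we check that $c_0$ is loxodromic. Killing the squares of the meridians in the group of a two-bridge knot of determinant $9$ gives the dihedral group of order $18$. This is generated by the images of $x$ and $y$, so $yx$ has order $9$ in it. By \eqref{eq:relations}, the image of $c_0=aa'$ is
\[(yxy)(xyx)=(yx)^3\ne1.\]
The dihedral group is metabelian, so $c_0$ does not lie in the second commutator subgroup $G''$. On the other hand, the two strands of $K$ cross $D_0$ in opposite directions, so $c_0$ is null-homologous. A null-homologous peripheral element is conjugate to a power of the longitude, and so lies in $G''$. Thus $c_0$ is neither trivial nor parabolic.

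By Proposition \ref{prp:distinct}, the bands $b_n$ fall into infinitely many equivalence classes. By Lemma \ref{lem:same}, they all yield the link $L=L_0$. This link has two components, because the surgery respects the orientation of $K$. This proves Theorem \ref{thm:main}.

\section{Tangles with a common numerator and denominator}

Remove a ball neighborhood of $b_n$ from $(S^3,K)$. What remains is a two-string tangle $T_n$, and we may mark its boundary so that its numerator is $K$ and its denominator is $L$. We show that only finitely many of the $T_n$, for $n\ge0$, are homeomorphic to any one tangle $T$. A homeomorphism here need not respect the markings.

We use the Montesinos trick \cite{Montesinos}. The two-fold branched cover $M$ of $T$ has torus boundary. Slopes $r$ on $\partial M$ correspond to the ways of closing $T$ with a rational tangle, and the Dehn filling $M(r)$ is the two-fold branched cover of the resulting link $T(r)$. The added rational tangle contains a disk separating its two strings, unique up to isotopy. Let $\gamma_r$ be an arc in this rational tangle that joins the two strings and crosses the disk once. Its proper homotopy class in the link complement is determined by $r$, since on each side of the disk the fundamental group is generated by a meridian.

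Suppose that $T_n$ is homeomorphic to $T$ for infinitely many $n\ge0$. For each such $n$ there is then a slope $r_n$ with $(S^3,T(r_n))\cong(S^3,K)$ and $d(\gamma_{r_n})=d(\alpha_n)$. By Proposition \ref{prp:distinct}, the slopes $r_n$ lie in infinitely many orbits under the homeomorphisms of $T$. Moreover, each $M(r_n)$ is $L(9,2)$, up to orientation. The order of $H_1(M(r);\bZ)$ is a fixed positive integer multiple of the distance $\Delta(r,\lambda)$ from $r$ to the rational longitude $\lambda$, so
\begin{equation}\label{eq:distance}
1\le\Delta(r_n,\lambda)\le9.
\end{equation}

Let $M'$ be the prime summand of $M$ that contains $\partial M$. It has infinitely many fillings $M'(r_n)$ whose fundamental group is cyclic of order dividing $9$. By the cyclic surgery theorem \cite{CGLS}, an irreducible manifold with torus boundary that is not Seifert fibered has at most three cyclic fillings. So $M'$ is Seifert fibered. Its base is orientable, since otherwise every filling other than the one along the fiber would have a $\bZ/2$ quotient of its fundamental group. As $M'$ has a cyclic filling along a slope other than the fiber $\phi$, the base must be a disk with at most two cone points. If there are two cone points, then every cyclic filling slope has distance one from $\phi$, and $\phi\ne\lambda$ because the fiber has infinite order in $H_1(M';\bZ)$. Together with \eqref{eq:distance}, this leaves only finitely many slopes. Hence $M'$ is a solid torus, and $\lambda$ bounds a disk in $M$.

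By the equivariant loop theorem \cite{MY}, we may take this disk to be either invariant under the covering involution or disjoint from its image. The involution acts by $-1$ on $H_1(\partial M;\bZ)$, so it exchanges the two sides of an invariant disk, and a parallel copy of such a disk is disjoint from its image. In either case we obtain a disk in $T$ that misses the strings and whose boundary lifts to two curves of slope $\lambda$. Twisting along it is a homeomorphism of $T$ that acts on slopes by
\[r\mapsto r\pm2\Delta(r,\lambda)\,\lambda.\]
The slopes satisfying \eqref{eq:distance} form only finitely many orbits under this map, which is a contradiction. So infinitely many of the $T_n$ are pairwise non-homeomorphic.

The arc $\alpha_n$ lifts to a knot in $L(9,2)$ on which the covering involution is a strong inversion, and the quotient of the exterior of this knot is $T_n$. An equivariant homeomorphism between two such exteriors would descend to a homeomorphism of the tangles. The slopes of the numerator and the denominator have distance one, so an integral surgery on each of these knots yields the two-fold branched cover of $L$. This proves Corollary \ref{cor:tangles}.

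\end{document}
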